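\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[round]{natbib}
\usepackage{tikz}

\newcommand{\Off}{\mathsf{Off}}
\newcommand{\On}{\mathsf{On}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Nested Seasons and the Buffers Needed\\ to Run a Network at Capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study discrete-time networks where packets follow prescribed routes, each edge forwards one packet per stage, and the inflow loads each edge at a rate of at most $r\le 1$. For $r<1$, the number of packets in the network can be kept polynomial in the number $m$ of edges and in $1/(1-r)$. For $r=1$ it can be kept bounded, but the known bounds are exponential. We obtain three results.

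First, we prove that no polynomial bound is possible at $r=1$. There is a network with one source and one destination, and a periodic inflow of one packet per stage, for which every schedule eventually holds at least $2^{\lfloor m/9\rfloor}$ packets. This is true even if the schedule is chosen with knowledge of the future.

Second, we give an online protocol that holds $2^{O(m)}$ packets in every network. The worst-case buffer requirement at capacity is therefore $2^{\Theta(m)}$.

Third, for $r=1-\varepsilon$, we give a deterministic distributed protocol that holds $m^{O(1)}2^{O(\sqrt{\log m\,\log(1/\varepsilon)})}$ packets. This grows more slowly than any power of $1/\varepsilon$. It is optimal up to the constants in the exponents when $\log(1/\varepsilon)\le m^{2-\eta}$, for any fixed $\eta>0$.

\bigskip
\noindent\textbf{Keywords}: Adversarial queueing, packet routing, critical load, seasonal flows, buffer size.

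\noindent\textit{OR/MS Subject Classification}: networks/graphs: multicommodity, theory; queues: networks; production/scheduling: deterministic sequencing.
\end{abstract}

\section{Introduction}\label{se:intro}

A network that is never asked to carry more than its capacity may still need buffers, because packets that enter at different times can reach an edge together. Adversarial queueing theory \citep{Borodin} asks how large these buffers must be when nothing is known about the traffic except that it overloads no edge. \citet{Andrews01} showed that several simple protocols keep the queues bounded, with bounds that are exponential in the length of the routes. They asked whether a deterministic distributed protocol can achieve polynomial bounds.

\citet{AFGZ} gave a positive answer for networks with spare capacity. Their bound grows polynomially with the inverse of the spare capacity and says nothing about a fully loaded network. At full load, queues can still be kept bounded \citep{Gamarnik}, but to our knowledge it has remained open whether they can be kept polynomial, even by a central planner.

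In this paper we show that they cannot. We start from an observation of \citet{SST} on dynamic congestion games. When the inflow equals the capacity, a stage lost by a bottleneck is never recovered, so the queues left by one generation pass to all later ones. The same authors show that a seasonal inflow forces even a planner to maintain queues. We let the seasons change the routes of the packets instead of their number. Each season then leaves behind a stock of packets whose size no later season can reduce. Placing seasons inside seasons multiplies these stocks.

\subsection{Model}

We use the standard model of adversarial queueing. Time is discrete, packets have unit size, and an edge forwards at most one packet per stage. Every packet enters the network with its route already fixed. Over any interval, the packets that enter and need a given edge number at most $r$ times the length of the interval, plus a burst $b$. The only decision is which packet each edge forwards. We measure a schedule by its \emph{backlog}, the number of packets in the network. With $m$ edges, the longest queue lies between the backlog divided by $m$ and the backlog itself.

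\subsection{Results}

We first take $r=1$. We construct networks and periodic inflows, with no bursts, for which every schedule has a backlog of at least $2^{\lfloor m/9\rfloor}$ from some stage on. The average latency is then exponential as well, although each route would be free of queues if it were used alone. In the other direction, a centralized online protocol keeps the backlog at most $(b+1)m2^{m+1}$ in every network.

We then take $r=1-\varepsilon$. Suppose that routes have at most $d$ edges. We give a deterministic distributed protocol whose backlog is at most
\[
320\,(b+1)\,m^3d^5\,2^{8\sqrt{\log(2d)\log(2/\varepsilon)}}.
\]
All logarithms are in base $2$. The earlier bounds known to us that are polynomial in $m$ on general networks grow at least like $1/\varepsilon$. Our seasonal construction shows that the square root in the exponent is the right order. In particular, a backlog polynomial in $m$ can be guaranteed if and only if $1/\varepsilon$ is polynomial in $m$.

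\subsection{Related literature}

The traffic constraint goes back to \citet{Cruz}, and the adversarial model is due to \citet{Borodin}. Besides their stability results, \citet{Andrews01} gave a randomized protocol with polynomial delays for $r<1$. The deterministic protocol of \citet{AFGZ} has delay $O(w+dm\varepsilon^{-4}\log(m/\varepsilon))$, where bursts are described by a window length $w$. Polynomial buffers are also known to suffice on special topologies. See \citet{AdlerRosen} for acyclic networks and \citet{MillerPatt} for trees with one destination.

The earlier superpolynomial lower bounds known to us concern particular protocols or restricted classes. \citet{Andrews01} proved such bounds for Shortest-In-System, Farthest-To-Go and Nearest-To-Source. \citet{AndrewsZhang} treated a class of deterministic distributed protocols, in terms of the route length, and \citet{Weinard} treated priority rules that do not keep time. Our lower bound applies to all schedules.

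For $r=1$, \citet{Gamarnik} proved that a simple distributed rule is stable in every network. The closest negative results are those of \citet{RosenTsirkin}. They showed that at rate $1$ there may be no schedule with bounded delays, and that no online protocol can both keep the backlog bounded and deliver every packet. This is why we take the backlog as our criterion.

Our protocols borrow several known devices. Keeping a safety stock in front of each operation is familiar in job shop scheduling \citep{DaiWeiss}. There the stock is indexed by route and position. We index it by the next edge and the set of remaining edges, which avoids a factorial number of stocks. Collecting packets during one frame and spreading them over the next, with deadlines chosen at the sources, is the method of \citet{AFGZ}. We add a hierarchy of frames in which each class uses the capacity that the previous one loses. Our rounding lemma is the linear dependence argument of \citet{BeckFiala} and \citet{BaranyGrinberg}.

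Finally, when all packets are present at the start, the optimal makespan exceeds the largest edge load by only a polynomial in $m$ \citep[see][]{Sevastjanov}. The exponential effect found here is thus caused by arrivals over time.

\subsection{Organization of the paper}

Section~\ref{se:model} sets up the notation. Section~\ref{se:capacity} treats inflows at capacity and Section~\ref{se:below} treats inflows below capacity. Section~\ref{se:conclusion} lists some remaining questions. The Appendix contains the proofs, which use no outside results.

\section{The model}\label{se:model}

A \emph{network} is a finite directed graph $\mathcal N=(V,E)$ with $m=|E|$ edges. A \emph{route} is a directed path with at least one edge and no repeated vertex. The network is initially empty. At each stage $t=1,2,\dots$ the following happens.
\begin{itemize}
\item A finite \emph{generation} of packets enters. Each packet has a prescribed route and joins the queue of its first edge.
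\item Each edge forwards at most one packet from its queue.
\item A forwarded packet is in the queue of its next edge from stage $t+1$ on. If it has no next edge, it leaves the network.
\end{itemize}
The sequence of generations, with their routes, is the \emph{inflow}.

\begin{definition}
Let $r\in(0,1]$ and let $b\ge0$ be an integer. An inflow is \emph{$(r,b)$-admissible} if, for every edge $e$ and every interval $I$ of stages, at most $r|I|+b$ of the packets that enter during $I$ have $e$ on their route.
\end{definition}

A \emph{schedule} specifies which packet, if any, each edge forwards at each stage. The \emph{backlog} $B_t$ is the number of packets in the network at stage $t$, counted after the generation has entered and before any packet is forwarded. The \emph{latency} of a packet is the number of stages at which it is counted in the backlog.

A \emph{protocol} is a deterministic rule that builds a schedule without knowing future generations. It may depend on the network and on the parameters of the traffic. It is \emph{distributed} if each edge uses only the clock and the packets that have joined its own queue, on which it may write labels.

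\begin{definition}
Let $\Off(m,r,b)$ be the least $\beta$ such that, in every network with at most $m$ edges, every $(r,b)$-admissible inflow has a schedule with $\sup_t B_t\le\beta$. Let $\On(m,r,b)$ be the least $\beta$ such that every network with at most $m$ edges has a protocol that guarantees $\sup_t B_t\le\beta$ for all $(r,b)$-admissible inflows.
\end{definition}

Both quantities are nondecreasing in each argument, and $\Off\le\On$. We prove lower bounds for $\Off$ and upper bounds for $\On$. The lower bounds therefore cover randomized protocols too.

\begin{remark}
We allow an edge to stay idle while its queue is nonempty. For a centralized protocol this is no advantage. Simulate the given protocol, and let each real edge forward the packet that its simulated copy forwards, if that packet is in its queue, and any waiting packet otherwise. By induction on the stages, every real packet is at least as far along its route as its copy.
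\end{remark}

\section{Inflows at capacity}\label{se:capacity}

\subsection{Nested seasons}

Fix integers $K\ge2$ and $n\ge1$. For $\ell\in\{1,\dots,n\}$ and $i\in\{0,\dots,K\}$, let $x^\ell_i$ be an edge, which we call a \emph{station of level $\ell$}. No two stations share a vertex. There are $s=n(K+1)$ stations.

A \emph{word} is a sequence $\omega=(\omega_n,\dots,\omega_2)\in\{1,\dots,K\}^{n-1}$. It defines sequences of stations by
\begin{align*}
R_1(\omega)&=(x^1_0,\dots,x^1_K),\\
R_\ell(\omega)&=\bigl(x^\ell_0,\dots,x^\ell_{\omega_\ell-1},\;R_{\ell-1}(\omega),\;x^\ell_{\omega_\ell},\dots,x^\ell_K\bigr),\qquad 2\le\ell\le n.
\end{align*}
Thus a packet crosses the stations of each level in order, and the letter $\omega_\ell$ says where it makes a detour through the lower levels.

Whenever a station $y$ directly follows a station $x$ in some $R_n(\omega)$, we add an edge from the head of $x$ to the tail of $y$. Call the resulting network $\mathcal N(K,n)$. Each word now defines a route, which starts with $x^n_0$, ends with $x^n_K$, and crosses every station exactly once. For each level we have added at most $K$ edges within the level, $K$ edges to the level below and $K$ edges back. Hence $\mathcal N(K,n)$ has at most $n(4K+1)$ edges.

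\begin{figure}[h]
\centering
\begin{tikzpicture}[->,>=stealth,thick,st/.style={draw,rounded corners,minimum width=32pt,minimum height=22pt}]
\node[st] (a0) at (0,2.2) {$x^2_0$};
\node[st] (a1) at (4,2.2) {$x^2_1$};
\node[st] (a2) at (8,2.2) {$x^2_2$};
\node[st] (c0) at (1.6,0) {$x^1_0$};
\node[st] (c1) at (4,0) {$x^1_1$};
\node[st] (c2) at (6.4,0) {$x^1_2$};
\draw (a0)--(a1); \draw (a1)--(a2);
\draw (c0)--(c1); \draw (c1)--(c2);
\draw[dashed] (a0)--(c0); \draw[dashed] (c2)--(a1);
\draw[dotted] (a1)--(c0); \draw[dotted] (c2)--(a2);
\end{tikzpicture}
\caption{The network $\mathcal N(2,2)$. Each box is an edge. The detour is dashed for $\omega_2=1$ and dotted for $\omega_2=2$.}\label{fi:nested}
\end{figure}

\begin{example}\label{ex:two}
Let one packet enter the network of Figure~\ref{fi:nested} at each stage. If all packets have $\omega_2=1$, then none has to wait. In the steady state there are eight packets between $x^2_0$ and $x^2_1$, and two between $x^2_1$ and $x^2_2$. If all packets have $\omega_2=2$, these two numbers are exchanged.

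Now let long seasons of the two kinds alternate. To move from the first steady state to the second, $x^2_1$ would have to forward six more packets than $x^2_0$. This cannot happen while both work at every stage. A schedule that wastes no capacity must therefore keep eight packets in both places, whatever the season.
\end{example}

We repeat this effect at every level. Put $Q=s(K^n-1)+1$. A \emph{season of level $\ell$} is an interval of stages with a \emph{label} $\alpha=(\omega_n,\dots,\omega_{\ell+1})$, defined recursively.
\begin{itemize}
\item A season of level $1$ with label $\alpha$ is a single stage, at which one packet enters with word $\alpha$.
\item For $\ell\ge2$, a season of level $\ell$ with label $\alpha$ consists of $K$ consecutive blocks. Block $i$ consists of $Q$ consecutive seasons of level $\ell-1$, all with label $(\alpha,i)$.
\end{itemize}
The \emph{nested inflow} repeats forever the season of level $n$, whose label is empty. It is periodic and $(1,0)$-admissible. Its first $Q$ periods last $H=Q(KQ)^{n-1}$ stages.

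\begin{theorem}\label{th:lower}
Consider the nested inflow on $\mathcal N(K,n)$. Under every schedule,
\[
B_t\ge K^n\qquad\text{for all } t\ge H.
\]
Moreover, $H\le K^{4n^2}$.
\end{theorem}

Here is the reason. If the backlog stays small, the stations are almost never idle. While they all work, the number of packets between two consecutive stations of a level cannot change. During block $i$, the lower levels can at first be fed with packets left over from earlier blocks, but these run out. The lower levels must then be filled with packets that lie between $x^\ell_{i-1}$ and $x^\ell_i$. So each of the $K$ gaps of level $\ell$ permanently holds as many packets as level $\ell-1$ requires.

\begin{corollary}\label{co:lower}
\begin{enumerate}[(a)]
\item For $m\ge9$ we have $\Off(m,1,0)\ge2^{\lfloor m/9\rfloor}$. The bound holds on a network with one source, one destination, and all in-degrees and out-degrees at most $2$.
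\item Under the nested inflow and any schedule, the average latency of the first $T$ packets has limit inferior at least $K^n$. If instead one packet enters at each stage on a single fixed route, all latencies can be kept equal to $2s-1$.
\item If $\mathcal N(K,n)$ has at most $m$ edges and $0\le\varepsilon\le K^{-4n^2}$, then $\Off(m,1-\varepsilon,1)\ge K^n$.
\end{enumerate}
\end{corollary}

\subsection{A matching protocol}

Example~\ref{ex:two} suggests keeping a permanent stock of partly routed packets. A newcomer does not travel at once. It displaces a stocked packet, which advances by one edge and displaces another, and so on. If each packet displaces one that has the same next edge and the same \emph{set} of remaining edges, then the cascade uses only edges of the newcomer's route, each at most once. The work requested from each edge therefore obeys the same constraint as the inflow.

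\begin{theorem}\label{th:upper}
For all $m\ge1$ and $b\ge0$,
\[
\On(m,1,b)\le(b+1)\,m\,2^{m+1}.
\]
Consequently, for every fixed $b$, both $\Off(m,1,b)$ and $\On(m,1,b)$ are $2^{\Theta(m)}$.
\end{theorem}

\section{Inflows below capacity}\label{se:below}

\subsection{A distributed protocol}

We now let $r=1-\varepsilon$ with $0<\varepsilon<1$.

\begin{theorem}\label{th:frames}
Consider a network with $m$ edges in which routes have at most $d$ edges. For every integer $k\ge0$ there is a distributed protocol such that, for every $(1-\varepsilon,b)$-admissible inflow and every stage $t$,
\begin{equation}\label{eq:frames}
B_t\le320\,(b+1)\,m^3d^5\,(k+1)^2\,(2d)^k\,(2/\varepsilon)^{5/(k+1)}.
\end{equation}
For a suitable $k$, the right-hand side is at most $320\,(b+1)\,m^3d^5\,2^{8\sqrt{\log(2d)\log(2/\varepsilon)}}$.
\end{theorem}

To see the idea, collect packets during a frame, split them into parts with nearly the same use of the edges, and send the parts in a pipeline during the next frame. Filling and emptying the pipeline loses a fraction of about $1/q$ of the capacity, where $q$ is proportional to the length of the frame. With a single pipeline we would need $q$ of order $1/\varepsilon$.

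Instead, we set aside a fraction $1/q$ of the packets. They form a second class, whose pipeline advances once per frame of the first class and runs on the capacity that the first class loses. After $k+1$ classes, the fraction lost is about $q^{-k-1}$. The frames of each class are about $qd$ times longer than those of the previous class, but the class receives only $1/q$ as many packets. Hence the backlog grows by a factor of order $d$ per class.

\subsection{The trade-off between capacity and buffers}

The seasonal construction and the two protocols together give the following picture.

\begin{theorem}\label{th:tradeoff}
Fix $b\ge1$ and $\eta\in(0,1]$. Let $0\le\varepsilon<1$, put $\lambda=\log(1/\varepsilon)\in(0,\infty]$, and let $\beta$ be either $\Off(m,1-\varepsilon,b)$ or $\On(m,1-\varepsilon,b)$. The following hold for all large $m$, with constants that depend only on $b$ and $\eta$.
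\begin{enumerate}[(a)]
\item If $\lambda\le m^{2-\eta}$, then $\log\beta=\Theta\bigl(\log m+\sqrt{\lambda\log m}\,\bigr)$.
\item If $m^{2-\eta}\le\lambda\le m^2$, then $\log\beta$ is $\Omega(\sqrt\lambda)$ and $O(\sqrt{\lambda\log m})$.
\item If $\lambda\ge m^2$, then $\log\beta=\Theta(m)$.
\end{enumerate}
\end{theorem}

By part (a) and monotonicity in $\varepsilon$, the backlog can be kept polynomial in $m$ exactly when $\lambda=O(\log m)$. In cases (a) and (c), knowledge of the future changes $\log\beta$ by at most a constant factor. In case (b) our bounds on $\log\beta$ differ by a factor of order $\sqrt{\log m}$.

\section{Conclusions and open problems}\label{se:conclusion}

We have shown that running a network at capacity can require exponential buffers, whatever the scheduling method, and that $2^{\Theta(m)}$ is the exact order. The cause is that each season leaves a stock whose size later seasons cannot reduce. A very small amount of spare capacity removes most of this cost, since the buffers then grow more slowly than any power of its inverse.

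The following questions are not answered here.
\begin{enumerate}[(a)]
\item What is the base of the exponential at capacity? Our bounds place it between $2^{1/9}$ and $2$.
\item The protocol of Theorem~\ref{th:upper} is centralized. Can a distributed protocol guarantee a backlog of $2^{O(m)}$ at capacity?
\item What is the exact order of $\log\beta$ in case (b) of Theorem~\ref{th:tradeoff}?
\item Our routes make long detours. Do polynomial buffers suffice at capacity when all routes are shortest paths?
\end{enumerate}

\appendix
\section{Proofs}

\subsection*{Proofs of Section~\ref{se:capacity}}

\begin{proof}[Proof of Theorem~\ref{th:lower}]
We have $s=n(K+1)\le2^{n-1}\cdot2K\le K^{n+1}$, so $Q\le sK^n\le K^{2n+1}$. Hence $H\le(KQ)^n\le K^{(2n+2)n}\le K^{4n^2}$.

Fix a schedule. One packet enters at each stage. At most one leaves, because all routes end with the same edge. So $B_t$ is nondecreasing, and it suffices to prove that $B_H\ge K^n$. Put $N=K^n-1$, so that $Q=sN+1$, and suppose to the contrary that
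\begin{equation}\label{eq:small}
B_t\le N\qquad\text{for all } t\le H.
\end{equation}

We need three notions. A packet is \emph{native} to a season if its word begins with the label of the season. A season of level $\ell$ is \emph{saturated} if, at each of its stages, every station of the levels $1,\dots,\ell$ forwards a native packet. For $1\le i\le K$, a packet is in the \emph{gap} $(\ell,i)$ at stage $t$ if it was forwarded by $x^\ell_{i-1}$ before stage $t$ and was not forwarded by $x^\ell_i$ before stage $t$. All routes cross the stations of a level in the same order, so a packet is in at most one gap of each level.

\begin{lemma}\label{le:saturated}
Assume \eqref{eq:small}, and consider a saturated season of level $\ell$ within the first $H$ stages. At each of its stages, at least $K^\ell$ native packets are in gaps of level $\ell$.
\end{lemma}

\begin{proof}
We use induction on $\ell$. Let $\alpha$ be the label of the season. At each stage of the season, both $x^\ell_{i-1}$ and $x^\ell_i$ forward a native packet. So one native packet enters the gap $(\ell,i)$ and one leaves it. The number $\nu_i$ of native packets in this gap is therefore the same at all stages of the season. It is enough to show that $\nu_i\ge K^{\ell-1}$ for each $i$.

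Let $\ell=1$. The native packet that $x^1_i$ forwards is in the gap $(1,i)$ at that stage. Hence $\nu_i\ge1$.

Let $\ell\ge2$, and consider block $i$ of the season. It consists of $Q$ seasons of level $\ell-1$ with label $(\alpha,i)$. Call a packet \emph{foreign} if its word does not begin with $(\alpha,i)$. No foreign packet enters during the block. By \eqref{eq:small}, at most $N$ foreign packets are present at its first stage, and each of them crosses at most $s$ stations. Since $Q>sN$, in one of these $Q$ seasons no station forwards a foreign packet. Every station of the levels $1,\dots,\ell-1$ forwards some packet at every stage of the block. So this season of level $\ell-1$ is saturated.

By the induction hypothesis, at its stages at least $K^{\ell-1}$ packets whose words begin with $(\alpha,i)$ are in gaps of level $\ell-1$. Such a packet has $\omega_\ell=i$, so it visits level $\ell-1$ after $x^\ell_{i-1}$ and before $x^\ell_i$. It is therefore in the gap $(\ell,i)$, and it is native to the season of level $\ell$. Hence $\nu_i\ge K^{\ell-1}$.
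\end{proof}

It remains to find a saturated season of level $n$. Each station lies on the routes of all $H$ packets that enter during the first $H$ stages. Those that it has not forwarded by the end of stage $H$ are counted in $B_H$, so there are at most $N$ of them. Thus each station is idle during at most $N$ of the first $H$ stages.

These stages form $Q>sN$ seasons of level $n$, so in one of them no station is ever idle. Every packet is native to this season, whose label is empty, so the season is saturated. By Lemma~\ref{le:saturated}, the backlog at its stages is at least $K^n$. This contradicts \eqref{eq:small}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:lower}]
(a) Take $K=2$ and $n=\lfloor m/9\rfloor$. The network has at most $9n\le m$ edges. For $i<K$, the head of $x^\ell_i$ is joined only to $x^\ell_{i+1}$ and $x^{\ell-1}_0$, and the head of $x^\ell_K$ is joined only to $x^{\ell+1}_1,\dots,x^{\ell+1}_K$, whenever these stations exist. The tails are symmetric. So all in-degrees and out-degrees are at most $2$.

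(b) The sum of the latencies of the first $T$ packets is at least $\sum_{t\le T}B_t\ge(T-H)K^n$. For the second statement, each route has $2s-1$ edges, and packets that enter one per stage on the same route never compete for an edge.

(c) Stop the nested inflow after stage $H$. During an interval $I$, the number of packets that enter is at most
\[
\min\{|I|,H\}\le(1-\varepsilon)|I|+\varepsilon H\le(1-\varepsilon)|I|+1.
\]
So the inflow is $(1-\varepsilon,1)$-admissible. Stopping it does not affect the first $H$ stages, and hence $B_H\ge K^n$ under every schedule.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:upper}]
We describe the protocol, check that it is feasible, and then count the packets.

\medskip\noindent\emph{The protocol.} The crossing of an edge by a packet is a \emph{hop}. Hops are first \emph{booked} and later executed. For each pair $(R,e)$ with $e\in R\subseteq E$ we keep an ordered list. It contains the packets whose unbooked hops use exactly the edges of $R$, and whose first unbooked hop uses $e$.

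The packets of a generation are handled one at a time. A new packet is appended to its list. Whenever a list $(R,e)$ reaches $2b+2$ entries, we remove the entry that was appended first and book the hop of that packet on $e$. If the packet has a further edge $e'$, we append it to the list $(R\setminus\{e\},e')$. This may cause another removal, and so on. We call the resulting sequence of operations the \emph{cascade} of the new packet.

After the cascades of a stage, each edge executes its earliest booked hop that has not yet been executed, if there is one.

\medskip\noindent\emph{Feasibility.} Let $S$ be the set of edges on the route of a new packet. Its cascade appends packets to lists
\[
(S,e_1),\quad(S\setminus\{e_1\},e_2),\quad(S\setminus\{e_1,e_2\},e_3),\quad\dots,
\]
where $e_1,e_2,\dots$ are distinct elements of $S$. So a cascade appends at most one packet to a list with second coordinate $e$, and books at most one hop on $e$, and it does neither unless $e\in S$. By admissibility, during any interval $I$,
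\begin{enumerate}[(i)]
\item at most $|I|+b$ hops are booked on a given edge;
\item at most $|I|+b$ packets are appended to a given list.
\end{enumerate}

Suppose that $e$ has a pending hop at stage $t$, after the cascades. Let $[t_0,t]$ be the longest interval ending at $t$ in which this holds at every stage. No hop booked before $t_0$ is pending at $t_0$, and $e$ executes $t-t_0$ hops during $[t_0,t-1]$. By (i), at most $(t-t_0+1)+b-(t-t_0)=b+1$ hops are pending on $e$ at stage $t$. Hence a hop booked at stage $t$ is executed at a stage in $[t,t+b]$.

Now let two consecutive hops of a packet be booked at stages $t'$ and $t$. The packet is appended to a list at stage $t'$ and removed from it at stage $t$. Counting the packet itself, at least $2b+2$ packets are appended to that list during $[t',t]$. By (ii), $2b+2\le(t-t'+1)+b$, that is, $t\ge t'+b+1$. So the first hop is executed before the second is booked. The first hop of a route is not booked before the packet enters. Thus every packet is in the right queue when its hop is executed.

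\medskip\noindent\emph{Backlog.} After the cascades of a stage, each packet in the network either is in a list or has its last hop pending. There are $m2^{m-1}$ lists, each with at most $2b+1$ entries. Therefore
\[
B_t\le(2b+1)\,m\,2^{m-1}+(b+1)\,m\le(b+1)\,m\,2^{m+1}.
\]
The last statement of the theorem follows from Corollary~\ref{co:lower}(a).
\end{proof}

\subsection*{Proofs of Section~\ref{se:below}}

The following lemma splits a stream of packets in prescribed proportions, with an error that does not accumulate over time.

\begin{lemma}\label{le:deal}
Let $w_1,\dots,w_P\ge0$ sum to $1$. Packets arrive one at a time, and each has some of $F$ possible features. There is a deterministic online rule that places packets irrevocably in bins $1,\dots,P$ such that, after each arrival,
\begin{enumerate}[(a)]
\item at most $FP$ packets have not been placed;
\item for each bin $u$ and feature $f$, the number of packets in $u$ with feature $f$ lies in $[w_uA_f-FP,\;w_uA_f]$, where $A_f$ is the number of packets with feature $f$ that have arrived.
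\end{enumerate}
\end{lemma}

\begin{proof}
For each packet $\pi$ we maintain a probability vector $y_\pi$ on the bins, such that
\begin{equation}\label{eq:balance}
\sum_{\pi\text{ has }f}y_{\pi,u}=w_uA_f\qquad\text{for all } u \text{ and } f.
\end{equation}
A new packet receives the vector $(w_1,\dots,w_P)$, which preserves \eqref{eq:balance}. When $y_\pi$ becomes a unit vector, $\pi$ is placed in the corresponding bin and $y_\pi$ is never changed again.

Suppose that more than $FP$ packets are unplaced. For each of them, choose two positive coordinates and consider the direction that moves mass from one to the other. There are more directions than equations in \eqref{eq:balance}, so some nonzero combination of the directions preserves all the equations. Move along it until a positive coordinate becomes zero. Zero coordinates stay zero, so after finitely many such moves (a) holds. The unplaced packets contribute between $0$ and $FP$ to the left-hand side of \eqref{eq:balance}, which gives (b).
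\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:frames}]
\emph{Parameters.} Let $q=\lceil(2/\varepsilon)^{1/(k+1)}\rceil$. Then $q\ge2$ and $\varepsilon\ge2q^{-k-1}$. Put
\[
M=dq,\qquad L=d(q+1),\qquad P=(k+1)M,\qquad \Delta=m^2dP,\qquad \Gamma=dP\Delta,
\]
and let $\tau_j=q^2(b+\Gamma)L^j$ for $j\ge0$.

There are $k+1$ \emph{classes} $j=0,\dots,k$, with shares
\[
p_j=(1-1/q)\,q^{-j}\quad\text{for } j<k,\qquad p_k=q^{-k}.
\]
The shares sum to $1$. For class $j$, the stages $1,2,\dots$ are divided into consecutive \emph{slots} of length $\tau_j$ and into consecutive \emph{frames} of length $\tau_{j+1}$. A frame consists of $L$ slots, numbered $1,\dots,L$. If $j'<j$, then each slot of class $j$ is a union of frames of class $j'$.

\medskip\noindent\emph{The protocol.} There are $P$ bins $(j,i)$, with $0\le j\le k$ and $1\le i\le M$. Bin $(j,i)$ has weight $p_j/M$. For $e\in E$ and $1\le h\le d$, a packet has feature $(e,h)$ if $e$ is the $h$-th edge of its route. Each edge applies Lemma~\ref{le:deal}, with $F=md$, to the packets whose routes start with it.

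A packet placed in bin $(j,i)$ during a frame of class $j$ belongs to class $j$. It is \emph{due} on the $h$-th edge of its route in slot $i+h-1$ of the next frame. This slot exists, because $M+d-1\le L$. The class and the due slots are written on the packet. At each stage, an edge considers the packets in its queue that are due on it in the current slot of their class. If there are any, it forwards one of the smallest class. This protocol is distributed.

Let $A_{e,h}(I)$ be the number of packets with feature $(e,h)$ that enter during an interval $I$. Apply Lemma~\ref{le:deal} at both ends of $I$ and sum over the $m$ first edges. The number of packets with feature $(e,h)$ that are placed in bin $(j,i)$ during $I$ is then at most
\begin{equation}\label{eq:bin}
\frac{p_j}{M}\,A_{e,h}(I)+\Delta.
\end{equation}
Also, at most $\Delta$ packets are unplaced at any stage. By admissibility, $\sum_hA_{e,h}(I)\le r|I|+b$, where $r=1-\varepsilon$.

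\medskip\noindent\emph{No slot is overloaded.} Fix an edge $e$ and a slot $S$ of class $j$. Let $W$ be the number of packets of classes $0,\dots,j$ that are due on $e$ in a slot contained in $S$. We claim that $W\le\tau_j$.

The packets of class $j$ counted in $W$ were placed during the previous frame, which has length $L\tau_j$. For each $h$, those with feature $(e,h)$ come from at most one bin. By \eqref{eq:bin}, their total number is at most
\[
\frac{p_j}{M}\,(rL\tau_j+b)+d\Delta\le(1+1/q)\,p_j\,r\tau_j+p_jb+d\Delta.
\]
For $j'<j$, the packets of class $j'$ counted in $W$ were placed during the interval obtained by shifting $S$ back by $\tau_{j'+1}$ stages. Summing \eqref{eq:bin} over $i$ and $h$, their number is at most
\[
p_{j'}(r\tau_j+b)+Md\Delta.
\]
Since $\sum_{j'<j}p_{j'}=1-q^{-j}$ and $jM+1\le P$, we obtain
\[
W\le r\tau_j\bigl(1-q^{-j}+(1+1/q)\,p_j\bigr)+b+\Gamma.
\]
For $j<k$, the expression in parentheses equals $1-q^{-j-2}$. For $j=k$ it equals $1+q^{-k-1}$, and
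\[
r(1+q^{-k-1})\le1-\varepsilon+q^{-k-1}\le1-q^{-k-1}\le1-q^{-k-2}.
\]
In both cases $W\le\tau_j-\tau_jq^{-j-2}+b+\Gamma$. Finally, $\tau_jq^{-j-2}=(b+\Gamma)(L/q)^j\ge b+\Gamma$, which proves the claim.

\medskip\noindent\emph{All due slots are met.} Suppose that a packet of class $j$ fails to cross an edge $e$ in its due slot $S$. Among all such failures, choose one for which $S$ ends first. The packet is in the queue of $e$ throughout $S$: either $e$ is its first edge and it was placed in the previous frame, or it crossed its previous edge in the preceding slot.

So at each of the $\tau_j$ stages of $S$, the edge $e$ forwards another packet of class at most $j$ that is due in its current slot. That slot is contained in $S$. Together with the packet that failed, this gives $W\ge\tau_j+1$, a contradiction.

\medskip\noindent\emph{Backlog.} It follows that a packet of class $j$ that is still in the network was placed during the current frame or the previous one. Count these packets by their first edge, using \eqref{eq:bin} with $h=1$. There are at most
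\[
m\bigl(p_j(2\tau_{j+1}+b)+M\Delta\bigr)
\]
of them. Since $L/q\le2d$, we have $p_j\tau_{j+1}\le\tau_0L(2d)^j$. Summing over the classes and adding the unplaced packets,
\[
B_t\le4m\tau_0L(2d)^k+mb+mP\Delta+\Delta\le5m\tau_0L(2d)^k,
\]
where we used $mb+mP\Delta+\Delta\le2m(b+\Gamma)\le m\tau_0$. Now substitute
\[
L\le2dq,\qquad\tau_0\le(b+1)q^2\Gamma,\qquad\Gamma=m^2d^4q^2(k+1)^2.
\]
This gives $B_t\le10(b+1)m^3d^5q^5(k+1)^2(2d)^k$. Since $q\le2(2/\varepsilon)^{1/(k+1)}$, inequality \eqref{eq:frames} follows.

For the last statement, put $z=\sqrt{\log(2d)\log(2/\varepsilon)}$ and $k=\lfloor z/\log(2d)\rfloor$. Then
\[
(2d)^k\le2^z,\qquad(k+1)^2\le4^k\le2^{2z},\qquad(2/\varepsilon)^{5/(k+1)}\le2^{5z}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:tradeoff}]
The upper bounds in (a) and (b) follow from Theorem~\ref{th:frames} with $d=m$. The upper bound in (c) follows from Theorem~\ref{th:upper}, since a $(1-\varepsilon,b)$-admissible inflow is $(1,b)$-admissible. We turn to the lower bounds.

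(a) Take $m$ disjoint edges and let one packet enter on each of them at stage $1$. This shows that $\log\beta\ge\log m$. Next let
\[
K=\lfloor m^{\eta/4}\rfloor,\qquad n=\Bigl\lfloor\tfrac12\sqrt{\lambda/\log K}\Bigr\rfloor,
\]
where $m$ is large enough that $K\ge2$. If $n=0$, then $\lambda<4\log K\le\log m$, and the bound $\log\beta\ge\log m$ suffices. If $n\ge1$, then $K^{4n^2}\le2^\lambda=1/\varepsilon$, and
\[
n(4K+1)\le\tfrac52\,m^{1-\eta/2}\,m^{\eta/4}\le m
\]
for large $m$. By Corollary~\ref{co:lower}(c),
\[
\log\beta\ge n\log K\ge\tfrac14\sqrt{\lambda\log K}=\Omega\bigl(\sqrt{\lambda\log m}\,\bigr).
\]
The average of the two lower bounds has the required order.

(b) and (c) Take $K=2$ and $n=\lfloor\min\{m,\sqrt\lambda\}/9\rfloor$, which is at least $1$ for large $m$. The network has at most $9n\le m$ edges, and $4n^2\le\lambda$. Corollary~\ref{co:lower}(c) gives $\log\beta\ge n=\Omega(\min\{m,\sqrt\lambda\})$.
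\end{proof}

\end{document}
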